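# A short proof of the signature formulae for the controlled Loewner–Kufarev equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amaba and Friedrich expressed the solution of a controlled Loewner–Kufarev equation, and its image in the Segal–Wilson Grassmannian, through the signature of the driving functions acting by Witt generators. We derive both formulae from one induction. The solution is annihilated by a derivation, and the same derivation sends the generating series of the Grunsky coefficients to a term that does not involve the solution. The shuffle product then comes from the Leibniz rule. We also correct the order of integration in the published statements.

## 1 Introduction

The parametric method of C. Loewner [14] and P.P. Kufarev [13] describes a growing family of simply connected domains by a first-order linear equation for their Riemann maps. Building on work of A.A. Kirillov and D.V. Yuriev [12], R. Friedrich [9] and I. Markina and A. Vasil'ev [15] carried this evolution into the Grassmannian of G. Segal and G. Wilson [17]. T. Amaba and R. Friedrich [1] did so for the *controlled Loewner–Kufarev equation*

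$$
\mathrm df_t(z)=zf_t'(z)\sum_{k\ge0}z^k\,\mathrm dx_k(t),\qquad f_0(z)=z\in\mathbb D, \tag{1.1}
$$

whose driving functions $x_k$ are continuous and of bounded variation. We reprove their main results [1, Theorems 3.8 and 3.9], together with the supporting statements on Faber polynomials and Grunsky coefficients.

**Theorem 1.1** (see Theorem 3.3). *Every solution of (1.1) is obtained from its initial value by letting the signature of the driving functions act through the Witt generators $L_{-k}=-w^{1-k}\partial_w$, $k\ge1$, where $w=1/z$.*

**Theorem 1.2** (see Proposition 2.2 and Theorem 3.4). *The Faber polynomials and Grunsky coefficients of a solution obey linear equations. The Grunsky coefficients, and hence the operator that enters the determinant for the tau-function, are given by an explicit expression that is quadratic in the signature.*

The only earlier proof of these two results that we know is that of [1]; the sequels [2, 3] quote its formulae. It treats the Taylor coefficients and the Grunsky coefficients separately. The equations for the latter are reached through the inverse map $f_t^{-1}$ and contour integrals for the Faber polynomials. Each system is solved by enumerating paths in a diagram, with three cases for the Grunsky system. Finally, the signature formulae are expanded and matched with the enumerations term by term.

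We use no inverse map, enumeration or matching. We write (1.1) as $Df=0$ for a derivation $D$. Applying $D$ to the identity that defines the Grunsky series $B$ gives

$$
DB=-\sum_{r,s\ge1}w^{-r}u^{-s}\,\mathrm dx_{r+s}.
$$

One lemma solves both equations, directly in terms of the signature. The coefficient formulae, on which the proof in [1] rests, become a corollary.

The tools are classical. Lemma 3.2 is a graded form of the expansion of K.-T. Chen [5] and M. Fliess [8], with a source term. The link between shuffles and the Leibniz rule is standard; see R. Ree [16] and M. Kawski and H.J. Sussmann [11]. In one variable, iterated integrals for the coefficients already occur in [14]. The closest relatives of Theorem 1.1 are the return-map formula of J. Devlin [6] and A. Brudnyi [4, Theorem 2.2] and its first-integral form in L. Gavrilov [10, Theorem 1], and we claim no new idea for that case. Differentiating the Grunsky series along a Loewner flow is also a known device; see T. Takebe, L.-P. Teo and A. Zabrodin [18, Section 5]. Our contribution is to treat $f$ and $B$ as solutions of the same linear equation, which removes the combinatorial part of [1].

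Two points about the statements in [1] need care. First, [1, Definition 3.6] integrates the rightmost letter of a word first, while [1, Appendix A.2] integrates the leftmost letter first. The formulae are false under the first convention, so we use the second. Secondly, [1, Theorem 3.9] presupposes that a certain subspace is the graph of an operator. We prove that theorem whenever this is so, and give a version that holds without the presupposition.

Section 2 derives the equations and Section 3 solves them. No result of [1] is used. Appendix A justifies the two points above and is not needed for the proofs.

## 2 The controlled Loewner–Kufarev equation as a derivation

### 2.1 Solutions

Let $\mathcal B$ be the algebra of continuous functions $[0,T]\to\mathbb C$ of bounded variation. Fix $x_0,x_1,\ldots\in\mathcal B$, with $x_0$ real and $x_0(0)=0$.

**Definition 2.1** (cf. [1, Definition 2.1]). A family $\{f_t\}_{0\le t\le T}$ of holomorphic functions on the unit disc $\mathbb D$ is a *solution* of (1.1) if

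1. $\sum_{k\ge1}k\rho^k\int_0^T|\mathrm dx_k|<\infty$ for $0<\rho<1$;
2. $t\mapsto f_t'$ is continuous for locally uniform convergence;
3. $f_t(z)=z+\sum_{k\ge0}\int_0^t z^{k+1}f_s'(z)\,\mathrm dx_k(s)$ for all $t$ and $z$.

We compute in the ring $\mathcal B[[w^{-1},u^{-1}]][w,u]$ of formal series, and give $w^{-m}u^{-n}$ the *degree* $m+n$. Put

$$
\Lambda_k:=-w^{1-k}\partial_w-u^{1-k}\partial_u\quad(k\ge0),\qquad
DF:=\mathrm dF-\sum_{k\ge0}(\Lambda_kF)\,\mathrm dx_k .
$$

Thus $\Lambda_k$ is $L_{-k}$ acting on both variables. It raises degrees by $k$, and $\Lambda_0$ multiplies a term of degree $n$ by $n$. The Stieltjes differential $\mathrm d$ acts coefficientwise, so each coefficient of $DF$ is a finite sum of measures on $[0,T]$.

The product and chain rules hold in $\mathcal B$. Hence $D$ is a derivation, and

$$
D\,\mathrm e^{-x_0-F}=-\mathrm e^{-x_0-F}(\mathrm dx_0+DF) \tag{2.1}
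$$

for every $F\in\mathcal B[[w^{-1},u^{-1}]]$ without constant term.

Let $f_t(z)=\sum_n a_n(t)z^n$ be a solution. By conditions 1 and 2, we may apply Cauchy's formula and Fubini's theorem to condition 3. This gives $a_0=0$ and

$$
a_n(t)=\delta_{n1}+\sum_{j=1}^n j\int_0^ta_j\,\mathrm dx_{n-j}.
$$

In particular $a_n\in\mathcal B$. Also $\mathrm d(\mathrm e^{-x_0}a_1)=0$, so $a_1=\mathrm e^{x_0}$. Therefore

$$
g_t(w):=\frac1{f_t(1/w)}=\mathrm e^{-x_0(t)}w+O(1)
$$

has coefficients in $\mathcal B$ as well. Since $\Lambda_kw^{-j}=jw^{-j-k}$, the equations for the $a_n$ say that

$$
D\big(f(1/w)\big)=0,\qquad\text{and hence}\qquad Dg(w)=Dg(u)=0. \tag{2.2}
$$

### 2.2 Variation of the Faber polynomials and Grunsky coefficients

The *Faber polynomials* $\Phi_n(t,\lambda)$ and the *Grunsky coefficients* $b_{-m,-n}(t)=b_{-n,-m}(t)$ are defined by

$$
g_t(w)-\lambda=w\,\mathrm e^{-x_0(t)-R_t(w,\lambda)},\qquad
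R_t(w,\lambda)=\sum_{n\ge1}\frac{\Phi_n(t,\lambda)}{n}\,w^{-n}, \tag{2.3}
$$

$$
g_t(w)-g_t(u)=(w-u)\,\mathrm e^{-x_0(t)-B_t(w,u)},\qquad
B_t(w,u)=\sum_{m,n\ge1}b_{-m,-n}(t)\,w^{-m}u^{-n}. \tag{2.4}
$$

These are the usual definitions [18, Section 3], and $Q_n(t,1/\lambda)=\Phi_n(t,\lambda)$ in the notation of [1]. Taking formal logarithms shows that $B$, and $R$ for fixed $\lambda\in\mathbb C$, have coefficients in $\mathcal B$. It also shows that $B_0=0$ and that $\Phi_n$ is a polynomial in $\lambda$ of degree exactly $n$.

**Proposition 2.2.** *For every solution of (1.1),*

$$
DR=\sum_{k\ge1}w^{-k}\,\mathrm dx_k,\qquad
DB=-\sum_{r,s\ge1}w^{-r}u^{-s}\,\mathrm dx_{r+s}.
$$

*Proof.* By (2.2), $D$ annihilates the left-hand sides of (2.3) and (2.4). By (2.1), therefore,

$$
w\,(\mathrm dx_0+DR)=Dw=\sum_{k\ge0}w^{1-k}\,\mathrm dx_k,
$$

$$
(w-u)(\mathrm dx_0+DB)=D(w-u)=\sum_{k\ge0}\big(w^{1-k}-u^{1-k}\big)\,\mathrm dx_k .
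$$

For $k\ge1$ we have

$$
w^{1-k}-u^{1-k}=-(w-u)\sum_{\substack{r,s\ge1\\ r+s=k}}w^{-r}u^{-s}.
$$

Now cancel the factors $w$ and $w-u$. ∎

Written coefficientwise, these are the equations of [1, Proposition 2.12]:

$$
\mathrm d\Phi_n=n\,\mathrm dx_n+n\sum_{j=1}^n\Phi_j\,\mathrm dx_{n-j},
$$

$$
\mathrm db_{-m,-n}=-\mathrm dx_{m+n}+\sum_{j=1}^m j\,b_{-j,-n}\,\mathrm dx_{m-j}+\sum_{j=1}^n j\,b_{-m,-j}\,\mathrm dx_{n-j}.
$$

## 3 The solution and its image in the Segal–Wilson Grassmannian

### 3.1 The subspace attached to a univalent function

Write $H=L^2(S^1)=H_+\oplus H_-$, where $H_+$ and $H_-$ are the closed spans of the $z^n$ with $n\ge0$ and $n<0$, respectively.

Suppose that $f_t$ is univalent. Then $g_t$ is univalent on $|z|>1$ and bounded near $S^1$. Its boundary values lie in the compact set $K=\mathbb C\setminus g_t(\{|z|>1\})$. Krichever's construction attaches to $f_t$ the closure $W_{f_t}\subset H$ of the functions $\psi\circ g_t|_{S^1}$, with $\psi$ holomorphic near $K$. As $\mathbb C\setminus K$ is connected, Runge's theorem shows that polynomials $\psi$ suffice. So $W_{f_t}$ is the closed span of $1$ and the functions $\Phi_n(t,g_t)$.

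By univalence, $(g_t(w)-g_t(u))/(w-u)$ is holomorphic and zero-free for $(1/w,1/u)\in\mathbb D^2$. Thus $B_t$ converges for $|w|,|u|>1$. Putting $\lambda=g_t(z)$ in (2.3) and $u=z$ in (2.4) gives, for large $w$,

$$
R_t(w,g_t(z))=-\log(1-z/w)+B_t(w,z).
$$

Comparing coefficients of $w^{-n}$, we obtain the classical identity

$$
\Phi_n(t,g_t(z))=z^n+n\beta_n(z),\qquad \beta_n(z):=\sum_{m\ge1}b_{-m,-n}(t)\,z^{-m}. \tag{3.1}
$$

Here $\beta_n\in H_-$, because the left-hand side is bounded near $S^1$.

When $W_{f_t}$ is the graph of a linear map $H_+\to H_-$, that map is denoted by $A_{f_t}$. It is bounded, by the closed graph theorem.

This operator determines the tau-function, as follows [17, Proposition 3.3]. Suppose the graph $W_{f_t}$ belongs to the Grassmannian, that is, $A_{f_t}$ is compact. Let $\sum_{k\ge1}t_kz^k$ be holomorphic near $\overline{\mathbb D}$, and let multiplication by $\exp(-\sum_k t_kz^k)$ have blocks $a\colon H_+\to H_+$ and $b\colon H_-\to H_+$. Then

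$$
\tau_{W_{f_t}}(t_1,t_2,\ldots)=\det\big(1+a^{-1}bA_{f_t}\big). \tag{3.2}
$$

### 3.2 Words, Witt generators and the signature

We now also regard $x_1,x_2,\ldots$ as non-commuting letters, which commute with $w$ and $u$. A word $v=x_{i_1}\cdots x_{i_p}$ has *weight* $|v|=i_1+\cdots+i_p$, and $1$ is the empty word. "Degree" still refers to $w$ and $u$ only.

**Definition 3.1.** The following operations are extended linearly and coefficientwise.

(a) The *iterated integral* of a word is given by $[\int1]_{0,t}=1$ and

$$
\Big[\int vx_k\Big]_{0,t}=\int_0^t\Big[\int v\Big]_{0,s}\mathrm e^{-kx_0(s)}\,\mathrm dx_k(s).
$$

We put $S(q):=\sum_vq^{|v|}v$, summed over all words. This is $S(\xi(\mathbf x,q))$ in [1], and its integral is the *signature*.

(b) Words act from the right on series $F$ whose coefficients are linear combinations of words:

$$
F.v:=(\Lambda_vF)\,v,\qquad \Lambda_v:=\Lambda_{i_p}\cdots\Lambda_{i_1}.
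$$

The empty word acts as the identity. On series in $w$ alone or in $u$ alone, this is the action $._w$ or $._u$ of [1].

(c) Let $\langle P,v\rangle$ be the coefficient of $v$ in $P$, and let $v_I$ be the subword of $v$ in the positions $I\subset\{1,\ldots,p\}$. The *shuffle product* is given by

$$
\langle P\mathbin{ш}P',v\rangle=\sum_I\langle P,v_I\rangle\langle P',v_{I^c}\rangle .
$$

Let $q^{\Lambda_0}$ denote multiplication by $q^n$ in degree $n$. Since $\Lambda_v$ raises degrees by $|v|$,

$$
q^{\Lambda_0}\big(E.S(1)\big)=q^n\,E.S(q)\qquad\text{if $E$ is homogeneous of degree $n$.} \tag{3.3}
$$

From now on $q:=\mathrm e^{x_0(t)}$, where $t$ is the upper limit of integration. It is a constant for $[\int\,\cdot\,]_{0,t}$.

**Lemma 3.2.** *Let $F\in\mathcal B[[w^{-1},u^{-1}]]$ have no constant term. Suppose that $DF=\sum_{k\ge1}E_k\,\mathrm dx_k$, where $E_k\in\mathbb C[w^{-1},u^{-1}]$ is homogeneous of degree $k$. Then*

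$$
F_t=q^{\Lambda_0}\Big[\int P\Big]_{0,t},\qquad\text{where}\quad P:=\Big(F_0+\sum_{k\ge1}E_kx_k\Big).S(1).
$$

*Proof.* A superscript $(n)$ denotes the part of degree $n$. Every non-empty word has a last letter, so $S(1)=1+\sum_kS(1)x_k$. Hence

$$
P^{(n)}=F_0^{(n)}+E_nx_n+\sum_{k=1}^{n-1}\big(\Lambda_kP^{(n-k)}\big)x_k .
$$

Put $G^{(n)}:=\mathrm e^{-nx_0}F^{(n)}$. The exponential factor absorbs the term $k=0$ of $D$, so the hypothesis in degree $n$ reads

$$
G^{(n)}_t=F_0^{(n)}+\int_0^tE_n\,\mathrm e^{-nx_0}\,\mathrm dx_n+\sum_{k=1}^{n-1}\int_0^t\big(\Lambda_kG^{(n-k)}\big)\,\mathrm e^{-kx_0}\,\mathrm dx_k .
$$

By Definition 3.1(a) and induction on $n$, we get $G^{(n)}_t=[\int P^{(n)}]_{0,t}$ for all $t$. ∎

Below, as in [1], a residue at $0$ is the coefficient of the power $-1$. The kernels $1/(1-zw)$ and $1/(w-z)$ are expanded in non-negative powers of $w$.

**Theorem 3.3.** *Every solution of (1.1) satisfies, for $z\in\mathbb D$,*

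$$
f_t(z)=\Big[\int\operatorname*{Res}_{w=0}\Big(\frac{qz}{1-zw}\,\big(w^{-1}.S(q)\big)\Big)\Big]_{0,t}.
$$

*Proof.* By (2.2), Lemma 3.2 applies to $F_t=f_t(1/w)$, with $F_0=w^{-1}$ and all $E_k=0$. Together with (3.3), it gives

$$
f_t(1/w)=q\Big[\int w^{-1}.S(q)\Big]_{0,t}.
$$

The residue against $z/(1-zw)$ replaces $w^{-n}$ by $z^n$ for $n\ge1$. So the asserted right-hand side is the Taylor series of $f_t$, which converges on $\mathbb D$. ∎

**Theorem 3.4.** *Let $\{f_t\}$ be a solution of (1.1), and put*

$$
M(w,u):=\sum_{r,s\ge1}q^{r+s}\,x_{r+s}\Big(\big(w^{-r}.S(q)\big)\mathbin{ш}\big(u^{-s}.S(q)\big)\Big).
$$

*(i) We have $B_t(w,u)=-[\int M(w,u)]_{0,t}$.*

*(ii) Let $f_t$ be univalent. For every polynomial $h$, the formula*

$$
\tilde h(z):=\Big[\int\operatorname*{Res}_{u=0}\operatorname*{Res}_{w=0}\Big(\frac{h'(u)}{w-z}\,M(w,u)\Big)\Big]_{0,t},\qquad|z|>1,
$$

*defines an element of $H_-$ with $h+\tilde h\in W_{f_t}$. Whenever $A_{f_t}$ is defined, the formula converges for every $h\in H_+$, and $(A_{f_t}h)(z)=\tilde h(z)$.*

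*Proof.* (i) By Proposition 2.2, Lemma 3.2 applies to $F=B$, with $F_0=0$ and $E_k=-\sum_{r+s=k}w^{-r}u^{-s}$, where $r,s\ge1$. Together with (3.3), it gives

$$
B_t=-\Big[\int\sum_{r,s\ge1}q^{r+s}\,x_{r+s}\big((w^{-r}u^{-s}).S(q)\big)\Big]_{0,t}.
$$

Each $\Lambda_k$ is a derivation, so

$$
\Lambda_v(w^{-r}u^{-s})=\sum_I\big(\Lambda_{v_I}w^{-r}\big)\big(\Lambda_{v_{I^c}}u^{-s}\big).
$$

Since $|v|=|v_I|+|v_{I^c}|$, this says that $(w^{-r}u^{-s}).S(q)=(w^{-r}.S(q))\mathbin{ш}(u^{-s}.S(q))$.

(ii) The residue against $1/(w-z)$ replaces $w^{-m}$ by $-z^{-m}$ for $m\ge1$. For $h=\sum_{n\ge0}h_nz^n$, part (i) therefore gives

$$
\tilde h(z)=\operatorname*{Res}_{u=0}h'(u)B_t(z,u)=\sum_{n\ge1}nh_n\beta_n(z).
$$

For polynomials, the claim is now (3.1). If $A_{f_t}$ is defined, then $A_{f_t}1=0$, and $A_{f_t}z^n=n\beta_n$ by (3.1). As $A_{f_t}$ is bounded, $\sum_n nh_n\beta_n$ converges in $H_-$ to $A_{f_t}h$ for every $h\in H_+$. Evaluation at a point $|z|>1$ is continuous on $H_-$, and the result follows. ∎

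Part (ii) contains [1, Theorem 3.9], and does not need $f_t(\mathbb D)$ to be bounded. Inserting it into (3.2) expresses the tau-function through the signature.

To read off individual coefficients, put

$$
\rho_r(x_{i_1}\cdots x_{i_p}):=r(r+i_1)\cdots(r+i_1+\cdots+i_{p-1}),\qquad\rho_r(1):=1.
$$

**Corollary 3.5.** *For every solution of (1.1) and all $m,n\ge1$,*

$$
a_{n+1}(t)=q^{n+1}\sum_{|v|=n}\rho_1(v)\Big[\int v\Big]_{0,t},
$$

$$
b_{-m,-n}(t)=-q^{m+n}\sum_{r=1}^m\sum_{s=1}^n\ \sum_{\substack{|v|=m-r\\|v'|=n-s}}\rho_r(v)\rho_s(v')\Big[\int x_{r+s}\,(v\mathbin{ш}v')\Big]_{0,t}.
$$

*Proof.* Insert $\Lambda_vw^{-r}=\rho_r(v)\,w^{-r-|v|}$, and the same identity in $u$, into Theorems 3.3 and 3.4(i). ∎

The first formula is [1, Theorem 2.10], with the order of integration corrected. The second is [1, Proposition 2.14], whose four terms correspond to each of $v$ and $v'$ being empty or not.

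## A Appendix

### A.1 The order of integration

The bounded univalent functions $f_t(z)=z+tz^2$, $0\le t\le\frac12$, solve (1.1) with $x_0=0$ and $\mathrm dx_k=(-2t)^{k-1}\mathrm dt$ for $k\ge1$. Under Definition 3.1(a), the words $x_3$, $x_1x_2$, $x_2x_1$ and $x_1^3$ have the integrals

$$
\tfrac43t^3,\qquad-\tfrac23t^3,\qquad-\tfrac13t^3,\qquad\tfrac16t^3 .
$$

Corollary 3.5 gives

$$
a_4(t)=\Big[\int\big(x_3+2x_1x_2+3x_2x_1+6x_1^3\big)\Big]_{0,t}=0,
$$

$$
b_{-1,-2}(t)=-\Big[\int(x_3+x_2x_1)\Big]_{0,t}=-t^3 .
$$

The first value is plainly correct. The second agrees with the direct computation

$$
B_t(w,u)=-\log\Big(1-\frac{t^2}{(w+t)(u+t)}\Big).
$$

The convention printed in [1, Definition 3.6] exchanges the integrals of $x_1x_2$ and $x_2x_1$. It yields the wrong values $-t^3/3$ and $-2t^3/3$. Both signature formulae therefore require the correction.

### A.2 The existence of $A_{f_t}$

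Boundedness and univalence do not imply that $A_{f_t}$ exists. Let $\varphi(z)=z+\cdots$ map $\mathbb D$ conformally onto a bounded Jordan domain with non-rectifiable boundary, and write

$$
1-\frac{\varphi(z)}{z\varphi'(z)}=\sum_{k\ge1}p_kz^k .
$$

Then $f_t(z)=\varphi(tz)/t$, with $f_0(z)=z$, is a bounded univalent solution on $[0,1]$ for $x_0=0$ and $x_k(t)=p_kt^k/k$.

Suppose that $A_{f_1}$ exists, and fix $|z|>1$. The functional $h\mapsto(A_{f_1}h)(z)$ is bounded on $H_+$, so $\sum_n n^2|\beta_n(z)|^2<\infty$. This means that

$$
\partial_\zeta B_1(z,1/\zeta)=\frac{\varphi'(\zeta)}{\varphi(\zeta)\big(1-g_1(z)\varphi(\zeta)\big)}-\frac1{\zeta(1-z\zeta)}
$$

belongs to the Hardy space $H^2(\mathbb D)$. The function $\varphi$ is bounded, and the last term is bounded near $S^1$. Hence $\varphi'\in H^2\subset H^1$.

A conformal map onto a Jordan domain has derivative in $H^1$ only if the boundary is rectifiable [7, Theorem 3.12], so we have a contradiction. The existence of $A_{f_t}$ must therefore be read as a hypothesis of [1, Theorem 3.9].
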